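\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\PI}{\operatorname{PI}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}
\title{Curves that are short chains at every scale}
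\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under volume doubling, a Poincar\'e inequality and a capacity upper bound, Murugan (2020) estimated the number of steps needed to join two points by an $\eps$-chain. Under the same assumptions, we join the two points by one continuous curve that obeys this estimate for all $\eps$ at once. In particular, if the walk dimension is $\beta$, any two points lie on a curve of finite $\beta/2$-dimensional Hausdorff measure. The result holds for $p$-energies with $1<p<\infty$. We also show by an example that the curve cannot in general be taken to be $2/\beta$-H\"older continuous.
\end{abstract}

\section{Introduction}

To prove a Gaussian lower bound for a heat kernel $p_t(x,y)$ on $\R^n$, one places equally spaced points on the segment from $x$ to $y$ and applies a near diagonal estimate to each consecutive pair. The spacing $\eps$ depends on $t$, but the segment does not. One curve supplies an efficient chain at every scale.

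In a general metric space there are no segments, and the chains have to be extracted from analytic information. Let $N_\eps(x,y)$ be the least number of steps of length less than $\eps$ needed to go from $x$ to $y$. Consider a diffusion with space time scaling $\Psi$ that satisfies volume doubling, a Poincar\'e inequality and a capacity upper bound. Murugan \cite[Theorem 1.6]{Mur} proved that
\begin{equation}\label{e:mur}
N_\eps(x,y)^2\le C\,\frac{\Psi(d(x,y))}{\Psi(\eps)}\qquad\text{whenever }0<\eps\le d(x,y).
\end{equation}
This extends an estimate of Hambly and Kumagai \cite{HaK}, and verifies a hypothesis used by Grigor'yan and Telcs \cite{GT} to obtain matching heat kernel bounds. Jaschek and Murugan \cite[\S3]{JM} showed that the chain can be kept inside $B(x,Cd(x,y))$. Recently Chang \cite[Theorem 2.9 and Proposition 3.2]{Cha} derived a version of \eqref{e:mur} for position-dependent scaling from heat kernel and survival estimates.

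In these results the chain is chosen after $\eps$, and chains at different scales need not be related. This leads to the following question: \emph{is there a single curve that satisfies \eqref{e:mur} at every scale?} We show that there is. We also show that the next natural strengthening, a H\"older parametrization with the critical exponent, is false.

\subsection{Framework and definitions}

We measure a curve by counting its displacements of a given size.

\begin{definition}
An \emph{$\eps$-chain} is a finite sequence whose consecutive terms are at distance less than $\eps$. Let $\gamma$ be a map from an interval, or from a finite set of integers, to a metric space $(X,d)$. For $r>0$, let $T_r(\gamma)$ be the supremum of all $N\ge0$ for which there are parameters
\[
s_1<t_1\le s_2<t_2\le\dots\le s_N<t_N\qquad\text{with }d(\gamma(s_i),\gamma(t_i))>r\text{ for all }i.
\]
A \emph{curve} is a continuous map $\gamma:[0,1]\to X$.
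\end{definition}

Throughout, $(X,d)$ is complete, balls are open, and $m$ is a Borel measure with the volume doubling property
\begin{equation}\tag{VD}
0<m(B(x,2r))\le C\,m(B(x,r))<\infty\qquad\text{for all }x\in X,\ r>0.
\end{equation}
Closed balls are therefore compact. An \emph{$r$-net} is a maximal $r$-separated subset of $X$. We write $f_B=\fint_Bf\,dm$ for the mean of $f$ on $B$. The scale function $\Psi$ is an increasing homeomorphism of $[0,\infty)$ such that, for some $0<\beta_1\le\beta_2$,
\begin{equation}\label{e:reg}
C^{-1}(R/r)^{\beta_1}\le\Psi(R)/\Psi(r)\le C(R/r)^{\beta_2}\qquad\text{for }0<r\le R.
\end{equation}
The next definition lists the properties of the energy that we use.

\begin{definition}
Let $1<p<\infty$. A \emph{$p$-energy} consists of a vector space $\sF\subset L^p(X,m)$ and finite Borel measures $\Gamma(f)$, $f\in\sF$, with two properties. The map $f\mapsto\Gamma(f)(U)^{1/p}$ is a seminorm for every Borel set $U$, and $\Gamma(f)(U)=0$ if $U$ is open and $f$ is constant on $U$.

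The \emph{Poincar\'e inequality} $\PI_p(\Psi)$ holds if there are $C,A\ge1$ such that
\[
\int_{B(x,r)}|f-f_{B(x,r)}|^p\,dm\le C\,\Psi(r)\,\Gamma(f)(B(x,Ar))\qquad\text{for all }x\in X,\ r>0,\ f\in\sF.
\]
The \emph{partition of unity property} $\PU_p(\Psi)$ holds if there are $C,A_2\ge1$ such that, for every $0<r<\diam(X)/A_2$ and every $r$-net $V$, there are non-negative functions $\psi_z\in\sF$, $z\in V$, with
\[
\sum_{z\in V}\psi_z=1,\qquad\psi_z=0\text{ outside }B(z,2r),\qquad\Gamma(\psi_z)(X)\le C\,\frac{m(B(z,r))}{\Psi(r)}.
\]
\end{definition}

\begin{remark}\label{r:cap}
The capacity upper bound enters only through $\PU_p(\Psi)$.
\begin{enumerate}[(a)]
\item An \emph{MMD space} is a space $(X,d,m)$ with a strongly local regular symmetric Dirichlet form $(\sE,\sF)$ on $L^2(X,m)$. Its energy measures form a $2$-energy \cite[\S3.2]{FOT}. It satisfies $\capa(\Psi)_\le$ if there are $C,A_1,A_2>1$ such that
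\[
\inf_f\sE(f,f)\le C\,m(B(x,r))/\Psi(r)\qquad\text{for }x\in X,\ 0<r<\diam(X)/A_2,
\]
where $f\in\sF$ equals $1$ near $B(x,r)$ and $0$ near $X\setminus B(x,A_1r)$. By \cite[Lemma 2.5]{Mur}, (VD) and $\capa(\Psi)_\le$ imply $\PU_2(\Psi)$.
\item A $p$-Dirichlet space, as defined in \cite[\S3.1]{AE}, carries a $p$-energy. Its capacity upper bound asks that each ball $B(x,r)$ have a continuous cutoff function in $\sF$, equal to $1$ on the ball and $0$ outside $B(x,2r)$, with energy at most $Cm(B(x,r))/\Psi(r)$. Together with (VD) this implies $\PU_p(\Psi)$; see \cite[Lemma 3.2]{AE} and \cite[Lemma 4.2]{EB26}.
\end{enumerate}
\end{remark}

\subsection{Main results}

\begin{theorem}\label{t:main}
Let $(X,d,m,\sE,\sF)$ be an MMD space with {\rm(VD)}, $\PI_2(\Psi)$ and $\capa(\Psi)_\le$, and put $p=2$. More generally, let $1<p<\infty$ and consider any $p$-energy with {\rm(VD)}, $\PI_p(\Psi)$ and $\PU_p(\Psi)$. Then any two distinct points $x,y\in X$ are joined by a curve $\gamma$ in $B(x,Cd(x,y))$ such that
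\begin{equation}\label{e:main}
T_r(\gamma)^p\le C\,\frac{\Psi(d(x,y))}{\Psi(r)}\qquad\text{for all }r>0.
\end{equation}
Moreover, for all distinct $s,t\in[0,1]$,
\begin{equation}\label{e:mod}
\Psi\bigl(d(\gamma(s),\gamma(t))\bigr)^{1/p}\le C\,\Psi(d(x,y))^{1/p}\,|s-t|\log^2\frac{e}{|s-t|}.
\end{equation}
The constant $C$ depends only on $p$ and on the constants in the hypotheses and in \eqref{e:reg}.
\end{theorem}

Cut $\gamma$ each time it reaches distance $\eps/2$ from the previous cut point. This produces at most $1+T_{\eps/3}(\gamma)$ pieces, and gives the following.

\begin{cor}\label{c:main}
For every $0<\eps\le d(x,y)$, the curve in Theorem \ref{t:main} is a concatenation of at most $C(\Psi(d(x,y))/\Psi(\eps))^{1/p}$ pieces of diameter at most $\eps$, whose endpoints form an $\eps$-chain. In particular, if $\Psi(r)=r^\beta$, its image satisfies the Hausdorff measure bound
\[
\mathcal H^{\beta/p}(\gamma([0,1]))\le C\,d(x,y)^{\beta/p}.
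\]
\end{cor}

\begin{remark}
\begin{enumerate}[(a)]
\item For $p=2$, Corollary \ref{c:main} contains \eqref{e:mur} and its localized form in \cite{JM}. The order of \eqref{e:main} cannot be lowered, because \eqref{e:mur} is already sharp on snowflakes of Euclidean space \cite[Remark 1.7(c)]{Mur}.
\item Let $p=2$ and $\Psi(r)=r^\beta$. One can build a curve by repeatedly refining a chain, using \eqref{e:mur} with a fixed ratio $\lambda$ of scales. Each refinement costs a factor $C$, so the resulting exponent is $\beta/2+\log C/\log\lambda$. This reaches every exponent larger than $\beta/2$. The content of Theorem \ref{t:main} is the exponent $\beta/2$ itself, with no logarithmic loss in \eqref{e:main}.
\item If $\liminf_{r\downarrow0}\Psi(r)/r^p=0$, then on a regular $p$-Dirichlet space with (VD) and $\PI_p(\Psi)$ the non-constant rectifiable curves have zero $p$-modulus, by a theorem of Chen \cite{Che}. So the usual modulus estimates of the upper gradient theory are not available.
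\end{enumerate}
\end{remark}

For $p=2$ and $\Psi(r)=r^\beta$, \eqref{e:main} bounds the increments of $\gamma$ along any partition in weak $\ell^{\beta/2}$. A bound in $\ell^{\beta/2}$ would be equivalent to a $2/\beta$-H\"older parametrization. When $\beta=2$ such curves exist, since \eqref{e:mur} then makes $d$ bi-Lipschitz to a geodesic metric \cite[Proposition A.1]{KM}. Our second result shows that in general only the weak bound holds.

\begin{theorem}\label{t:ex}
Let $m$ be Lebesgue measure on $\R^4$. For every sufficiently large $\beta$ there is an MMD space $(\R^4,d,m,\sE,\sF)$, with the Euclidean topology, that satisfies {\rm(VD)}, $\PI_2(\Psi)$ and $\capa(\Psi)_\le$ for $\Psi(r)=r^\beta$, and in which the first two coordinates are constant along every $2/\beta$-H\"older curve.
\end{theorem}

We outline the proof of Theorem \ref{t:main}. A weighted form of the argument in \cite{Mur} gives a random path in a fine net that satisfies the required bound at each scale in expectation. The difficulty is to pass from a supremum of expectations to the expectation of a supremum. To do so, we let the path switch occasionally to a nearby path of the same family. The switches reduce the fluctuations enough to make them summable over the scales, and the remaining conditional means obey a maximal inequality. The switches leave small gaps, which we fill by induction.

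\medskip\noindent
{\bf Notation.} We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the constants in the hypotheses unless stated otherwise. We write $a\asymp b$ if also $b\lesssim a$. We put $\rho=\Psi^{1/p}$.

\section{Proofs}

In \S\ref{s:two}--\S\ref{s:switch} we fix distinct points $x,y$ and put $R=d(x,y)$. After multiplying $m$ and $\Gamma$ by the same constant, we may assume that $m(B(x,R))=1$. Set
\[
\kappa=\frac1{12A_2},\qquad r_k=\kappa^kR,\qquad n_k=\frac{\rho(R)}{\rho(r_k)},\qquad\theta_k=\kappa^{\alpha k},\qquad\text{where }\alpha=\min\Bigl(\frac12,\frac{\beta_1}{2p}\Bigr).
\]
By \eqref{e:reg},
\begin{equation}\label{e:theta}
1/n_k\lesssim\theta_k^2\qquad\text{for }k\ge0.
\end{equation}
We use the dyadic cubes of \cite[Theorem 2.2]{HyK}. Since $X$ is doubling and $\kappa\le1/12$, there are Borel partitions $\sD_k$ of $X$ such that $\sD_{k+1}$ refines $\sD_k$, and each $Q\in\sD_k$ satisfies $B(z_Q,r_k/3)\subset Q\subset B(z_Q,2r_k)$ for some point $z_Q$. Cubes of different levels are regarded as distinct.

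Fix an integer $K\ge1$. No constant below depends on $K$. Put $\eps=r_K$ and $n=n_K$, let $V$ be an $\eps$-net, and let $m_v=m(B(v,\eps))$. For $v,v'\in V$ write $v\sim v'$ if $d(v,v')<4\eps$. A \emph{path} is a sequence $\pi=(v_0,\dots,v_N)$ in $V$ with $v_i\sim v_{i+1}$. A \emph{weight} is a function $G:V\to[0,\infty)$. We define
\[
\ell_G(\pi)=\frac1n\sum_{i=0}^NG(v_i),\qquad D_G(v,v')=\inf_{\pi\text{ from }v\text{ to }v'}\ell_G(\pi),\qquad\norm G^p=\sum_{v\in V}G(v)^pm_v.
\]
The function $D_G$ is symmetric and satisfies the triangle inequality.

\subsection{A weighted two point estimate}\label{s:two}

Let $\Lambda=101A+5$. For $0\le i\le K$ put
\[
H_iG(v)=\frac{\norm{G\one_{B(v,\Lambda r_i)}}}{n_i\,m(B(v,r_i))^{1/p}}.
\]
Interchanging the order of summation and using (VD), we get
\begin{equation}\label{e:H}
\norm{H_iG}\lesssim\norm G/n_i.
\end{equation}
The next lemma is the argument of \cite{Mur} with a weight inserted. The telescoping estimate is as in \cite[Lemma 5.15]{HeK}.

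\begin{lem}\label{l:two}
If $0\le k\le K$, $v,v'\in V$ and $d(v,v')\le100r_k$, then for every weight $G$,
\[
D_G(v,v')\lesssim\sum_{i=k}^K\bigl(H_iG(v)+H_iG(v')\bigr).
\]
\end{lem}

\begin{proof}
Let $L>0$ and $\tilde u(z)=L\wedge D_G(v,z)$. Then $|\tilde u(z)-\tilde u(z')|\le(G(z)+G(z'))/n$ for $z\sim z'$. Let $\{\psi_z\}$ be the partition of unity for $V$, and let $u=\sum_z\tilde u(z)\psi_z$. We restrict this sum to a ball so large that the omitted terms vanish on all balls used below. Thus $u\in\sF$. On $B(z,\eps)$ we have
\[
u=\tilde u(z)+\sum_{z'\sim z}(\tilde u(z')-\tilde u(z))\psi_{z'},
\]
and this sum has boundedly many terms. Since $n^p\Psi(\eps)=\Psi(R)$, it follows that
\begin{equation}\label{e:loc}
|u_{B(z,\eps)}-\tilde u(z)|\lesssim H_KG(z),\qquad\Gamma(u)(B(z,\eps))\lesssim\frac1{\Psi(R)}\sum_{z'\sim z}G(z')^pm_{z'}.
\end{equation}
For $z\in\{v,v'\}$ and $k\le i\le K$, let $B_i(z)=B(z,101r_i)$. Summing the second bound in \eqref{e:loc} over a cover of $B(z,101Ar_i)$ and applying $\PI_p(\Psi)$ gives
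\[
\fint_{B_i(z)}|u-u_{B_i(z)}|\,dm\lesssim H_iG(z).
\]
Compare successive means along $B(z,\eps)\subset B_K(z)\subset\dots\subset B_k(z)$, and note that both $B_k(v)$ and $B_k(v')$ contain $B(v,r_k)$. By (VD) and \eqref{e:loc}, this bounds $|\tilde u(v)-\tilde u(v')|$ by a constant times the sum in the statement. Finally, $\tilde u(v)\le G(v)/n\le H_KG(v)$. Now let $L\to\infty$.
\end{proof}

Let $V_0=V\cap B(x,(\Lambda+2)R)$. The following is a finite dimensional instance of the duality between modulus and measures on paths; cf.\ \cite{ADS}.

\begin{lem}\label{l:random}
Let $0<\delta<1/2$ and $2\eps\le\delta R$. There is a random self-avoiding path $\pi$ in $V_0$, from $B(x,\delta R)$ to $B(y,\delta R)$, such that $\bE\,\ell_G(\pi)\le C_\delta\norm G$ for every weight $G$.
\end{lem}

\begin{proof}
Let $G$ be supported in $V_0$. By \eqref{e:theta} and \eqref{e:H}, the function $S=\sum_{i=0}^KH_iG$ satisfies $\norm S\lesssim\norm G$. By (VD) there are therefore vertices $v\in B(x,\delta R)$ and $v'\in B(y,\delta R)$ with $S(v)+S(v')\le C_\delta\norm G$. These two values do not change if we add $L\one_{V\setminus V_0}$ to $G$. Apply Lemma \ref{l:two} to this larger weight, with $k=0$ and $L$ large, and erase loops. We see that the finite set $\mathcal P$ of paths described in the statement is non-empty, and that $\min_{\pi\in\mathcal P}\ell_G(\pi)\le C_\delta\norm G$.

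The expression $\bE\,\ell_G(\pi)$ is bilinear in $G$ and in the law of $\pi$. The conclusion follows from the minimax theorem, applied to the probability measures on $\mathcal P$ and the weights on $V_0$ with $\norm G\le1$.
\end{proof}

\subsection{Weights that detect crossings}

\begin{lem}\label{l:g}
For $1\le k\le K$ there is a weight $g_k$ such that
\begin{enumerate}[(a)]
\item $\ell_{g_k}(\pi)\ge1/n_k$ for every path $\pi$ of diameter at least $6r_k$;
\item $\norm{g_k\one_{B(z,r_k)}}^p\lesssim m(B(z,r_k))$ for every $z\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\{\phi_z\}$ be the partition of unity for an $r_k$-net. For $v\in V$, let $F(v)$ be the probability vector with entries $(\phi_z)_{B(v,\eps)}$. It is supported on the net points $z\in B(v,3r_k)$. Put
\[
g_k(v)=\frac n{n_k}\max_{v'\sim v}|F(v)-F(v')|_{\ell^1}.
\]
If $d(v,v')\ge6r_k$, then $|F(v)-F(v')|_{\ell^1}=2$. This gives (a). By $\PI_p(\Psi)$ on $B(v,5\eps)$ and the identity $(n/n_k)^p\Psi(\eps)=\Psi(r_k)$,
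\[
g_k(v)^pm_v\lesssim\Psi(r_k)\sum_{z\in B(v,7r_k)}\Gamma(\phi_z)(B(v,5A\eps)).
\]
The balls $B(v,5A\eps)$ have bounded overlap. Summing over $v$ in a ball of radius $r_k$ and using the energy bound for $\phi_z$ gives (b).
\end{proof}

We shall switch between paths inside a cube of level $k$. Such a switch must be almost invisible to the weights of coarser levels. Our assumptions do not directly provide a modulus of continuity for the functions $\phi_z$, so we allow switches only in certain sets $E_k$. The next lemma constructs these sets, and shows that the part of $g_k$ outside $E_k$ can be replaced by a weight of small norm.

\begin{lem}\label{l:w}
There are sets $E_k\subset V\cap B(x,(\Lambda+4)R)$ and weights $h_k$, $1\le k\le K$, with the following properties. Put $E_0=\emptyset$, $w_k=g_k\one_{E_k}+h_k$ and $W_k=\sum_{l<k}w_l$.
\begin{enumerate}[(a)]
\item If $v,v'\in V_0$ and $d(v,v')\ge12r_k$, then $D_{w_k}(v,v')\ge1/n_k$.
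\item If $Q\in\sD_k$ and $v,v'\in Q\cap E_k$, then $D_{W_k}(v,v')\lesssim\theta_k$.
\item $\norm{g_k\one_{E_k}}\lesssim1$ and $\sum_k\norm{h_k}\lesssim1$.
\item Call $Q\in\sD_k$, $1\le k\le K$, a \emph{root} if $Q\cap E_k\not\subset E_{k-1}$. Then $\sum_{Q\text{ a root}}m(Q)\lesssim1$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct $E_k$ and $h_k$ recursively, starting from $W_1=0$. For $k\le i\le K$ let
\[
S_{k,i}=\{v\in V:H_iW_k(v)>\theta_i\},\qquad N_{k,i}=\{v\in V:d(v,S_{k,i})<10r_i\}.
\]
Call a vertex \emph{$k$-regular} if it lies in none of $S_{k,k},\dots,S_{k,K}$. Let $E_k$ consist of those $v\in V\cap B(x,(\Lambda+4)R)$ for which some $k$-regular vertex $v^*$ satisfies
\begin{equation}\label{e:witness}
d(v,v^*)\le32r_k\qquad\text{and}\qquad D_{W_k}(v,v^*)\le\theta_k.
\end{equation}
Define
\begin{equation}\label{e:h}
h_k=\frac{W_k}{\theta_kn_k}+4\sum_{i=k}^K\frac{r_in_i}{r_kn_k}\,g_i\one_{N_{k,i}}.
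\end{equation}

(a) Take a path from $v$ to $v'$, and stop it when it first reaches distance at least $12r_k$ from $v$. The stopped path $\pi$ lies in $B(v,16r_k)\subset B(x,(\Lambda+4)R)$. If $\ell_{W_k}(\pi)\ge\theta_k$, the first term of \eqref{e:h} gives $\ell_{w_k}(\pi)\ge1/n_k$. If $\ell_{W_k}(\pi)<\theta_k$ and $\pi$ contains a $k$-regular vertex, then $\pi\subset E_k$, and Lemma \ref{l:g}(a) applies.

In the remaining case $\pi\subset\bigcup_iS_{k,i}$. Let $Z_i$ be a maximal $20r_i$-separated subset of $\pi\cap S_{k,i}$. Each $z\in Z_i$ is at distance at least $6r_i$ from an endpoint of $\pi$. So $\pi$ has a subpath of diameter at least $6r_i$ inside $B(z,10r_i)$. For fixed $i$ these subpaths are disjoint and lie in $N_{k,i}$. Hence
\[
\ell_{h_k}(\pi)\ge\frac4{r_kn_k}\sum_{i=k}^Kr_i\,\#Z_i.
\]
Every number in $[0,12r_k]$ is within $4\eps$ of a value of $d(v,\cdot)$ on $\pi$. It is therefore within $24r_i$ of $d(v,z)$ for some $i$ and some $z\in Z_i$. Thus $48\sum_ir_i\,\#Z_i\ge12r_k$, and again $\ell_{w_k}(\pi)\ge1/n_k$.

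(b) The $k$-regular vertices attached to $v$ and $v'$ by \eqref{e:witness} are at distance at most $68r_k$. By Lemma \ref{l:two}, the value of $D_{W_k}$ between them is at most $C\sum_{i\ge k}\theta_i\lesssim\theta_k$. Now use \eqref{e:witness} and the triangle inequality.

(c) The first bound follows from Lemma \ref{l:g}(b) and (VD). Let $Z$ be a maximal $r_i$-separated subset of $S_{k,i}$. The balls $B(z,\Lambda r_i)$, $z\in Z$, have bounded overlap, so the definition of $S_{k,i}$ gives
\begin{equation}\label{e:bad}
\sum_{z\in Z}m(B(z,r_i))\lesssim\Bigl(\frac{\norm{W_k}}{\theta_in_i}\Bigr)^p.
\end{equation}
The balls $B(z,11r_i)$ cover $N_{k,i}$. Hence $\norm{g_i\one_{N_{k,i}}}\lesssim\norm{W_k}/(\theta_in_i)$ by Lemma \ref{l:g}(b). By \eqref{e:h} and \eqref{e:theta},
\[
\norm{h_k}\lesssim\frac{\norm{W_k}}{\theta_kn_k}\sum_{i\ge k}\kappa^{(1-\alpha)(i-k)}\lesssim\theta_k\norm{W_k}.
\]
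Therefore $\norm{W_{k+1}}\le(1+C\theta_k)\norm{W_k}+C$. Since $\sum\theta_k<\infty$, we get $\norm{W_k}\lesssim k$ and $\norm{h_k}\lesssim k\theta_k$.

(d) The roots of level $1$ lie in $B(x,CR)$. Let $k\ge2$, let $v\in E_k\setminus E_{k-1}$, and let $v^*$ be as in \eqref{e:witness}. Since $W_{k-1}\le W_k$, the inequalities \eqref{e:witness} hold with $k-1$ in place of $k$, and $v^*\notin S_{k-1,i}$ for $i\ge k$. As $v\notin E_{k-1}$, we must have $v^*\in S_{k-1,k-1}$. So every root of level $k$ lies within distance $36r_k$ of $S_{k-1,k-1}$. By \eqref{e:bad}, \eqref{e:theta} and (VD), these roots have total measure at most $C(k\theta_k)^p$, which is summable in $k$.
\end{proof}

\subsection{Switching between paths}\label{s:switch}

We need a variance bound of Kipnis--Varadhan type for a non-reversible chain; see \cite{KV} and \cite[Chapter 2]{KLO} for such bounds. We include a proof of the version that we use.

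\begin{lem}\label{l:var}
Let $\nu$ be a probability measure with full support on a finite set. Let $\Pi$ be a conditional expectation in $L^2(\nu)$, let $P'$ be a Markov operator preserving $\nu$, and let $0<q<1$. Let $(\xi_j)$ be the Markov chain with initial law $\nu$ and transition operator $P=(1-q)P'+q\Pi$. If $\Pi f=0$, then
\[
\bE\Bigl(\sum_{j=0}^Jf(\xi_j)\Bigr)^2\le\frac{4(J+1)}q\,\norm f_2^2,
\]
where $\norm\cdot_2$ is the norm of $L^2(\nu)$.
\end{lem}

\begin{proof}
Let $S_j=\sum_{i=0}^jf(\xi_i)$ and $u_j(\xi)=\bE[S_j\mid\xi_j=\xi]$, with $S_{-1}=u_{-1}=0$. The Markov property gives $u_j=P^*u_{j-1}+f$. Hence
\[
\bE S_j^2-\bE S_{j-1}^2=2\langle u_j,f\rangle-\norm f_2^2=\norm{u_j}_2^2-\norm{P^*u_{j-1}}_2^2.
\]
By convexity, $\norm{P^*u}_2^2\le(1-q)\norm u_2^2+q\norm{\Pi u}_2^2=\norm u_2^2-q\norm{u-\Pi u}_2^2$. Summing the two expressions above over $j$, and using $\Pi f=0$, we obtain
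\[
q\sum_{j=0}^J\norm{u_j-\Pi u_j}_2^2\le\bE S_J^2\le2\norm f_2\sum_{j=0}^J\norm{u_j-\Pi u_j}_2.
\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

The following proposition is the main step. It gives the bound at all scales for a sequence that may have small gaps.

\begin{prop}\label{p:gaps}
For each $0<\tau<1$ there is $C_\tau$, independent of $x$ and $y$, with the following property. For every $s>0$ there is a sequence $\bz=(z_0,\dots,z_N)$ in $B(x,(\Lambda+2)R)$ with $z_0=x$ and $z_N=y$ such that
\begin{align}
&T_r(\bz)\le C_\tau\,\rho(R)/\rho(r)\qquad\text{for all }r\ge s/2,\label{e:p1}\\
&\sum_{i:\,d(z_i,z_{i+1})\ge s}\rho(d(z_i,z_{i+1}))\le\tau\rho(R).\label{e:p2}
\end{align}
\end{prop}

\begin{proof}
By \eqref{e:reg}, choose $\delta=\delta(\tau)<1/2$ with $\rho(\delta R)\le\tau\rho(R)/3$. Choose $K$ with $24\eps\le s\wedge\delta R$. A small parameter $b\in(0,1)$ will be fixed at the end. In this proof implicit constants may depend on $\delta$, but not on $b$.

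\smallskip\noindent\emph{Step 1: a stationary version of the random path.}
Let $\pi$ be as in Lemma \ref{l:random}, and put $\eta(v)=\bP(v\in\pi)/(nm_v)$. Then $\bE\,\ell_G(\pi)=\sum_v\eta(v)G(v)m_v$. By duality, $\sum_v\eta(v)^{p/(p-1)}m_v\lesssim1$. Let $t(v)=1+\lfloor\eta(v)^{1/(p-1)}\rfloor$ on $V_0$, and $t=0$ elsewhere. Then
\[
\norm t\lesssim1,\qquad\eta\le t^{p-1}.
\]
To each path $\pi_0=(v_0,\dots,v_N)$ of positive probability we attach its own cycle of states. The cycle consists of a block of $t(v_0)$ \emph{active} states located at $v_0$, then a block of $t(v_1)$ active states located at $v_1$, and so on up to $v_N$, followed by $\lceil n\rceil$ \emph{idle} states. Let $\Omega$ be the disjoint union of these cycles. Give each state in the cycle of $\pi_0$ the mass $\bP(\pi=\pi_0)/Z$, where
\[
Z=\lceil n\rceil+n\,\bE\,\ell_t(\pi)\asymp n.
\]
This defines a probability measure $\nu$ on $\Omega$. It is invariant under the \emph{rotation}, which sends each state to the next one in its cycle.

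For a weight $G$, let $\widehat G$ equal $G(v)/t(v)$ at active states located at $v$, and $0$ at idle states. Then
\begin{equation}\label{e:hat}
\int\widehat G\,d\nu=\frac nZ\,\bE\,\ell_G(\pi)\lesssim\norm G,\qquad
\int\widehat G^{\,p}\,d\nu=\frac nZ\sum_{v\in V_0}\frac{\eta(v)}{t(v)^{p-1}}G(v)^pm_v\le\norm G^p.
\end{equation}

\smallskip\noindent\emph{Step 2: a maximal inequality.}
For $Q\in\sD_k$, let $\Omega_Q$ be the set of active states located in $Q\cap E_k$. Partition $\Omega$ into the non-empty sets $\Omega_Q$, $Q\in\sD_k$, and the remaining singletons. Let $\Pi_k$ be the conditional expectation for this partition, and let $f_k=\widehat{g_k\one_{E_k}}$. We claim that
\begin{equation}\label{e:max}
\int\max_{1\le k\le K}\Pi_kf_k\,d\nu\lesssim1.
\end{equation}
The function $\Pi_kf_k$ vanishes outside the sets $\Omega_Q$. By Jensen's inequality, \eqref{e:hat} and Lemma \ref{l:g}(b),
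\begin{equation}\label{e:atom}
(\Pi_kf_k)^p\lesssim m(Q)/\nu(\Omega_Q)\qquad\text{on }\Omega_Q.
\end{equation}
If $\Omega_Q\ne\emptyset$ and $Q$ is not a root, then $Q$ has level at least $2$ and $\Omega_Q\subset\Omega_{Q'}$, where $Q'$ is the parent of $Q$. So we can assign each $Q$ with $\Omega_Q\neq\emptyset$ to the first root in the sequence consisting of $Q$ and its successive ancestors. The corresponding subsets of $\Omega$ increase along this sequence up to that root.

Fix $\lambda>0$ and a root $Q_0$. Consider the family of cubes $Q$ assigned to $Q_0$ such that $\Pi_kf_k>\lambda$ on $\Omega_Q$, where $k$ is the level of $Q$. The members with no proper ancestor in this family are disjoint subsets of $Q_0$, and their sets $\Omega_Q$ cover those of all the members. By \eqref{e:atom}, the union of these sets has $\nu$-measure at most $C\lambda^{-p}m(Q_0)$. Summing over the roots with Lemma \ref{l:w}(d), we get $\nu(\max_k\Pi_kf_k>\lambda)\lesssim\lambda^{-p}$. Since $p>1$, this proves \eqref{e:max}.

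\smallskip\noindent\emph{Step 3: the switching chain.}
Let $q_k=b\,\theta_k^{-1/2}/n$ for $1\le k\le K$. By \eqref{e:theta} we have $\sum_kq_k\lesssim b$, and we take $b$ so small that this sum is at most $1/2$. Run the following Markov chain $(\xi_j)$ for $J=\lceil4Z\rceil\asymp n$ steps, starting from $\nu$. At each step, with probability $q_k$, resample the state according to $\nu$ conditioned on its atom in the $k$-th partition. With the remaining probability, apply the rotation. This chain is stationary. Let $J_k$ be the number of steps that use the $k$-th resampling rule, and put
\[
Y=\max_{1\le k\le K}\frac1n\sum_{j=0}^J\widehat{w_k}(\xi_j),\qquad Y'=\sum_{k=1}^K\theta_kJ_k.
\]
Since $\bE J_k=Jq_k\lesssim b\,\theta_k^{-1/2}$, we have $\bE Y'\lesssim b$.

To estimate $Y$, let $M_k=\theta_k^{-1/8}$ and $f_k'=f_k\wedge M_k$. Then
\[
\widehat{w_k}\le\Pi_kf_k+(f_k'-\Pi_kf_k')+M_k^{1-p}f_k^p+\widehat{h_k}.
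\]
By Lemma \ref{l:var} with $q=q_k$,
\[
\bE\Bigl|\frac1n\sum_{j=0}^J(f_k'-\Pi_kf_k')(\xi_j)\Bigr|\lesssim\frac{M_k}{\sqrt{nq_k}}=b^{-1/2}\theta_k^{1/8}.
\]
For the first of the four terms we use \eqref{e:max}. For the other three we bound the maximum over $k$ by the sum of absolute values. With \eqref{e:hat} and Lemma \ref{l:w}(c), this gives
\[
\bE Y\lesssim1+\sum_k\bigl(b^{-1/2}\theta_k^{1/8}+\theta_k^{(p-1)/8}+\norm{h_k}\bigr)\lesssim b^{-1/2}.
\]

\smallskip\noindent\emph{Step 4: choosing a trajectory.}
Call a step a \emph{launch} if it is a rotation from an idle state to an active state. The last idle states of the cycles have total mass $1/Z$, so the expected number of launches is at least $J/(2Z)\ge2$. Resampling fixes the idle states and keeps active states active. Hence the chain traverses $\lceil n\rceil$ idle states between two launches, and there are at most $1+J/n$ launches. It follows that the probability of at least two launches is at least $n/J\gtrsim1$. By Markov's inequality, some trajectory has at least two launches and satisfies
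\begin{equation}\label{e:Y}
Y\lesssim b^{-1/2},\qquad Y'\lesssim b.
\end{equation}

Follow this trajectory from its first launch until it next becomes idle, and record a sequence $\bz'=(z_i')$ of locations as follows. Begin with the first location. Add a term whenever a rotation enters a new block. Also add a term whenever the $k$-th resampling rule is used at a state located in $E_k$, and call this step of $\bz'$ a \emph{jump of level $k$}.

The sequence $\bz'$ lies in $V_0$, starts in $B(x,\delta R)$ and ends in $B(y,\delta R)$. A jump of level $k$ joins two points of $Q\cap E_k$ for some $Q\in\sD_k$. Every other step joins adjacent vertices. A term $z_i'$ that is not an endpoint of a jump corresponds to a passage through an entire block. That passage contributes at least $w_l(z_i')$ to $\sum_j\widehat{w_l}(\xi_j)$, for every $l$.

\smallskip\noindent\emph{Step 5: counting displacements.}
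Fix $1\le l\le K$, and consider non-overlapping index intervals $[i,i']$ with $d(z_i',z_{i'}')>12r_l$. Each index belongs to at most two of them. By \eqref{e:theta}, the number of intervals that contain an endpoint of a jump of level at most $l$ is bounded by
\[
4\sum_{k\le l}J_k\lesssim n_lY'.
\]
For any other interval, replacing its jumps by paths and using Lemma \ref{l:w}(a) gives
\[
\frac1{n_l}\le D_{w_l}(z_i',z_{i'}')\le\frac1n\sum_jw_l(z_j')+\sum_{(v,v')}D_{w_l}(v,v').
\]
Here $j$ runs over the indices in $[i,i']$ that are not endpoints of jumps, and $(v,v')$ runs over the jumps with at least one endpoint in $[i,i']$. Each such jump has some level $k>l$. Thus $w_l\le W_k$, and $D_{w_l}(v,v')\lesssim\theta_k$ by Lemma \ref{l:w}(b). Summing over the intervals, we conclude that
\begin{equation}\label{e:count}
T_{12r_l}(\bz')\lesssim n_l(Y+Y')\lesssim b^{-1/2}n_l\qquad\text{for all }1\le l\le K.
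\end{equation}

Let $\bz$ be $\bz'$ with $x$ added at the start and $y$ at the end. This increases each $T_r$ by at most $2$. Only the jumps and the two new steps can have length at least $s$. So by \eqref{e:theta} and \eqref{e:Y}, the sum in \eqref{e:p2} is at most
\[
2\rho(\delta R)+\sum_kJ_k\,\rho(4r_k)\le(2\tau/3+Cb)\rho(R).
\]
Fixing $b=b(\tau)$ small enough gives \eqref{e:p2}. If $r>2(\Lambda+2)R$, then $T_r(\bz)=0$. If $s/2\le r\le2(\Lambda+2)R$, let $l\ge1$ be least with $12r_l\le r$. Then $l\le K$ and $r_l\asymp r$, so \eqref{e:count} gives \eqref{e:p1}.
\end{proof}

\subsection{Proof of the main result}

We first fill the gaps. Iterations of this kind are used for rectifiable curves by Bate and Li \cite{BL} and Eriksson-Bique \cite{EB19}. We then pass to a limit, using a parametrization of the type introduced by Aizenman and Burchard \cite[\S2]{AB}.

\begin{proof}[Proof of Theorem \ref{t:main}]
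By \eqref{e:reg}, fix $\tau\le1/2$ such that $\rho(r)\le\tau\rho(R)$ implies $r\le R/2$, for all $r,R>0$. Let $\Lambda'=2(\Lambda+2)$. We claim that there is $L$ with the following property. For every $s>0$, any two distinct points $x,y$ are joined by an $s$-chain $\mathbf c$ in $B(x,\Lambda'd(x,y))$ such that
\begin{equation}\label{e:chain}
T_r(\mathbf c)\le L\,\rho(d(x,y))/\rho(r)\qquad\text{for all }r\ge s.
\end{equation}
Fix $s$. We prove the claim for $R=d(x,y)<2^js$ by induction on $j$. For $j=0$, take $\mathbf c=(x,y)$.

For the induction step, take $\bz$ from Proposition \ref{p:gaps}. Let $d_1,d_2,\dots$ be the lengths of its steps of length at least $s$. By \eqref{e:p2}, $d_i\le R/2$. Replace each of these steps by a chain given by the induction hypothesis, which we call a \emph{filler}. The resulting $s$-chain $\mathbf c$ lies in $B(x,\Lambda'R)$.

Let $r\ge s$, and call a filler \emph{long} if $d_i\ge r/(4\Lambda')$. By \eqref{e:p2} and \eqref{e:reg}, there are at most $C\rho(R)/\rho(r)$ long fillers. Divide a family of index pairs counted by $T_r(\mathbf c)$ into three classes.
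\begin{enumerate}[(i)]
\item Both indices lie in one filler. There are at most $\sum_iL\rho(d_i)/\rho(r)\le\tau L\rho(R)/\rho(r)$ such pairs.
\item The pair is not in (i), and one index lies in a long filler. There are at most two such pairs for each long filler.
\item For each remaining pair, move both indices back to the last term of $\bz$ at or before them. This moves the points by less than $r/4$ and preserves the weak order of the indices. So there are at most $T_{r/2}(\bz)$ such pairs.
\end{enumerate}
Hence $T_r(\mathbf c)\le(L/2+C')\rho(R)/\rho(r)$, where $C'$ does not depend on $L$ or $s$. The choice $L=2C'$ proves the claim.

Now fix $x\ne y$, and let $\mathbf c^j$ be a chain satisfying \eqref{e:chain} with $s=2^{-j}R$. For each $0\le k\le j$, traverse $\mathbf c^j$ and call a step \emph{$k$-marked} if it ends at distance more than $2^{-k}R$ from the end of the previous $k$-marked step (initially, from $x$). There are at most $L\rho(R)/\rho(2^{-k}R)$ such steps. Give each of them the duration
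\[
\Delta_k=\frac{\rho(2^{-k}R)}{2L(k+1)^2\rho(R)},
\]
adding the durations when a step has several marks. The total is less than $1$, and we divide the remainder equally among all steps. Let $\gamma_j:[0,1]\to X$ stay at the initial point of each step for the duration of that step, with $\gamma_j(1)=y$.

A part of $\mathbf c^j$ with no $k$-marked step has diameter at most $2\cdot2^{-k}R$, and every step has length less than $2^{-k}R$. Hence, for $k\le j$,
\begin{equation}\label{e:equi}
|t-t'|<\Delta_k\quad\Longrightarrow\quad d(\gamma_j(t),\gamma_j(t'))\le3\cdot2^{-k}R.
\end{equation}
Closed balls are compact. By \eqref{e:equi} and the diagonal argument of the Arzel\`a--Ascoli theorem, a subsequence of $(\gamma_j)$ converges uniformly to a map $\gamma$ that satisfies \eqref{e:equi} for every $k\ge0$. Thus $\gamma$ is a curve from $x$ to $y$ in $B(x,2\Lambda'R)$. The inequality in the definition of $T_r$ is strict, so $T_r$ is lower semicontinuous under pointwise convergence. Therefore \eqref{e:chain} gives \eqref{e:main}.

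Finally, let $D=d(\gamma(t),\gamma(t'))>0$ and $u=\rho(D)/\rho(R)$, so that $u\lesssim1$. Apply \eqref{e:equi} to $\gamma$ with the least $k\ge0$ for which $3\cdot2^{-k}R<D$. By \eqref{e:reg}, we get $|t-t'|\ge\Delta_k\gtrsim u/\log^2(e+1/u)$. This implies \eqref{e:mod}.
\end{proof}

\subsection{Failure of the critical H\"older bound}

We now prove Theorem \ref{t:ex}. The notation of this subsection is independent of the preceding ones. Points of $\R^4$ are written $\xi=(x,t)\in\R^3\times\R$, and $B(x,r)$ is a Euclidean ball in $\R^3$. For a continuous vector field $a:\R^3\to\R^3$, put
\begin{equation}\label{e:form}
\nabla_af=\nabla_xf+a(x)\,\partial_tf,\qquad\sE(f,f)=\int_{\R^4}|\nabla_af|^2\,dm,\qquad f\in C_c^\infty(\R^4).
\end{equation}
Each component of $\nabla_a$ is skew-symmetric on $C_c^\infty(\R^4)$, so the form is closable. Its closure $(\sE,\sF)$ is a strongly local regular Dirichlet form with $\Gamma(f)=|\nabla_af|^2m$; see \cite[\S3.1]{FOT}.

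We shall make $a$ large on thin slabs, in a dense set of directions and at widely separated scales. A critical H\"older curve will have to satisfy $dt=a\cdot dx$, and the slabs will force it to move too fast.

Let $\zeta(s)=\operatorname{dist}(s,\mathbb Z)$ and $w(s)=\sum_{j\in\mathbb Z}4^{-j}\zeta(16^js)$. The function $w$ is $1/2$-H\"older on $\R$. Moreover,
\begin{equation}\label{e:weier}
|w(s+16^{-j}/2)-w(s)|\ge4^{-j}/3\qquad\text{for }s\in16^{-j}\mathbb Z.
\end{equation}
Indeed, the $j$-th term changes by $4^{-j}/2$, the later terms vanish at both points, and the earlier terms change by at most $4^{-j}/6$ in total.

Fix a countable dense set of unit vectors in the plane $P=\R^2\times\{0\}$. Let $(e_k,\eta_k)_{k\ge1}$ list each pair consisting of one of these vectors and a number in $\{1/2,1/3,\dots\}$ infinitely often. Let $e_k^\perp$ be the rotation of $e_k$ by a right angle in $P$. For $\lambda_k>0$ put
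\[
o_k(r)=\eta_k^{-5/4}\lambda_k^{-1/2}(r\wedge\lambda_k),\qquad I_k=\{r>0:o_k(r)>2^{-k}r^{1/2}\}.
\]
The set $I_k$ is an interval containing $\lambda_k$, and its endpoints are positive multiples of $\lambda_k$ by factors that depend only on $k$ and $\eta_k$. So we can choose $\lambda_k\downarrow0$ such that the $I_k$ are disjoint and $\sum_k\eta_k^{-5/4}\lambda_k^{1/2}<\infty$. Define
\begin{gather*}
d_k(x)=\lambda_k\bigl(\zeta(x\cdot e_k^\perp/\lambda_k)+\eta_k\bigr),\qquad a_k(x)=\lambda_k^{3/4}d_k(x)^{-1/4}e_k\qquad(k\ge1),\\
a_0(x)=(w(x_3),0,0),\qquad a=\sum_{k\ge0}a_k.
\end{gather*}
The series converges uniformly, so $a$ is continuous. Let $a_{x,r}$ be the mean of $a$ on $B(x,r)$, and put
\[
\omega_k(x,r)=\frac{\lambda_k^{3/4}(r\wedge\lambda_k)}{(d_k(x)+r\wedge\lambda_k)^{5/4}},\qquad\omega(x,r)=r^{1/2}+\sum_{k\ge1}\omega_k(x,r),\qquad h(x,r)=r\,\omega(x,r).
\]
For $k\ge1$, the definitions give
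\begin{equation}\label{e:ok}
\omega_k(x,r)\le o_k(r),\qquad\operatorname*{osc}_{B(x,r)}a_k\le o_k(r),\qquad\omega_k(x,r)\le\lambda_k^{1/2}\ \text{ if }r\ge\lambda_k.
\end{equation}

\begin{lem}\label{l:field}
\begin{enumerate}[(a)]
\item The function $r^{1/4}\omega(x,r)$ is non-decreasing in $r$, and $\omega(x,r)/r$ is non-increasing. If $|x-x'|\le r$, then $\omega(x,r)\asymp\omega(x',r)$. Also $\sup_x\omega(x,r)\to0$ as $r\downarrow0$.
\item $\fint_{B(x,r)}|a-a_{x,r}|^2\lesssim\omega(x,r)^2$.
\item There is $c>0$ such that, for all $x$ and $r$, the ball $B(x,r/2)$ contains a rectangular loop $\mathcal R$ with $|\oint_{\mathcal R+v}a\cdot dx|\ge c\,h(x,r)$ for all $|v|<cr$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first two sentences hold term by term; note that $|d_k(x)-d_k(x')|\le r\wedge\lambda_k$. The last follows from \eqref{e:ok} and dominated convergence.

(b) By Minkowski's inequality it suffices to treat each $a_k$ separately. The oscillation of $a_0$ is $\lesssim r^{1/2}$. Let $k\ge1$. If $r\le\lambda_k$ and $d_k(x)\ge2r$, then $a_k$ has Lipschitz constant $\lesssim\omega_k(x,r)/r$ on $B(x,r)$. Otherwise $d_k(x)\le2(r\wedge\lambda_k)$, and integration in the direction $e_k^\perp$ gives
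\begin{equation}\label{e:ak}
\fint_{B(x,r)}|a_k|^2\lesssim\lambda_k^{3/2}(r\wedge\lambda_k)^{-1/2}\asymp\omega_k(x,r)^2.
\end{equation}

(c) Let $M>4$ be a large constant. Suppose first that $\omega(x,r)>Mr^{1/2}$. By \eqref{e:ok} there is $k$ with $r\in I_k$, and then $\sum_{j\ne k}o_j(r)\le r^{1/2}$. Hence $\omega_k(x,r)\ge\omega(x,r)/2$, which forces $r<\lambda_k$. Regard $|a_k|$ as a function of the $e_k^\perp$-coordinate. Within distance $r/4$ of $x\cdot e_k^\perp$ there is an interval of length $r/4$ on which this function is monotone, with slope at least $\omega_k(x,r)/(4r)$ in absolute value.

Take $\mathcal R$ parallel to $P$, with two sides of length $r/4$ parallel to $e_k$ lying over the endpoints of the middle third of that interval. For $|v|<r/12$, the circulation of $a_k$ around $\mathcal R+v$ has absolute value $\gtrsim r\omega_k(x,r)$. The circulation of $a_0$ vanishes, and the other fields contribute at most $Cr^{3/2}$. This proves (c) in this case, once $M$ is large enough.

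If $\omega(x,r)\le Mr^{1/2}$, take $\mathcal R$ with sides parallel to the $x_1$- and $x_3$-axes. The fields $a_k$, $k\ge1$, do not depend on $x_3$ and have no third component, so their circulations vanish. Give $\mathcal R$ width $r/4$, and use \eqref{e:weier} to choose its two heights so that the values of $w$ differ by $\gtrsim r^{1/2}$. Since $w$ is $1/2$-H\"older, this persists for $|v|<cr$ if $c$ is small.
\end{proof}

Telescoping (b) over dyadic radii and using (a), we obtain
\begin{equation}\label{e:tele}
\fint_{B(x',s)}|a-a_{x,r}|\lesssim(r/s)^{1/4}\omega(x,r)\qquad\text{for }|x'-x|\le3r,\ 0<s\le3r.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:ex}]
\emph{Step 1: the metric.} In the spirit of the ball-box description of sub-Riemannian balls \cite{NSW}, define for $\xi=(x,t)$
\[
U(\xi,r)=\{(x',t'):|x'-x|<r,\ |t'-t-a_{x,r}\cdot(x'-x)|<h(x,r)\}.
\]
Let $U_M(\xi,r)$ be the enlarged box in which the two bounds are $3r$ and $Mh(x,r)$. By Lemma \ref{l:field}(a) and \eqref{e:tele},
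\[
h(x',s)+s\,|a_{x',s}-a_{x,r}|\lesssim(s/r)^{3/4}h(x,r)\qquad\text{for }|x'-x|\le2r,\ s\le r.
\]
This has two consequences. First, for each $M$ there is $C_M$ with $U_M(\xi,r)\subset U(\xi,r')$ for all $r'\ge C_Mr$. Second, for a fixed large $M$, every box $U(\xi',s)$ with $s\le r$ that meets $U(\xi,r)$ is contained in $U_M(\xi,r)$.

Let $\varrho(\xi,\xi')$ be the infimum of all $r$ such that some box $U(\cdot,r)$ contains both points. By the two facts above, $\varrho$ satisfies the triangle inequality up to a constant factor, and
\[
U(\xi,r/2)\subset\{\xi':\varrho(\xi,\xi')<r\}\subset U(\xi,Cr).
\]
The boxes are open and bounded, and they shrink to their centres as $r\downarrow0$. So $\varrho$ separates points, and it is finite because $\R^4$ is connected. Every sufficiently small power of a quasi-metric is comparable to a metric \cite[Proposition 14.5]{Hei}. Hence for large $\beta$ there is a metric $d\asymp\varrho^{2/\beta}$. It induces the Euclidean topology and its closed balls are compact, so it is complete.

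It now suffices to check the three hypotheses with the boxes $U(\xi,r)$ in place of balls and $r^2$ in place of $\Psi$. Since $m(U(\xi,r))\asymp r^3h(x,r)$, (VD) follows from Lemma \ref{l:field}(a). Let $\chi\in C_c^\infty((-2,2))$ equal $1$ near $[-1,1]$, and put
\[
\phi(x',t')=\chi\Bigl(\frac{|x'-x|}r\Bigr)\,\chi\Bigl(\frac{t'-t-a_{x,r}\cdot(x'-x)}{h(x,r)}\Bigr).
\]
This function equals $1$ near $U(\xi,r)$ and is supported in $U_2(\xi,r)$. It satisfies $|\nabla_a\phi|\lesssim1/r+|a-a_{x,r}|/h(x,r)$. By Lemma \ref{l:field}(b) and \eqref{e:tele}, $\sE(\phi,\phi)\lesssim m(U(\xi,r))/r^2$. This is the capacity bound.

\smallskip\noindent\emph{Step 2: the Poincar\'e inequality.}
By density we may take $f\in C_c^\infty(\R^4)$. Let $U=U((x_0,t_0),r)$, $B=B(x_0,r)$ and $h_0=h(x_0,r)$. The shear $t\mapsto t-t_0-a_{x_0,r}\cdot(x-x_0)$ preserves $m$ and subtracts a constant from $a$. This does not affect Lemma \ref{l:field} or \eqref{e:tele}. So we may assume that $a_{x_0,r}=0$ and $U=B\times(-h_0,h_0)$.

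Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\R^3$. We claim that there is $C_1$ with the following property. For every Borel function $G\ge0$, all $x,x'\in B$ and all $|u|\le2h_0$, there are polygonal paths $\sigma_i$ from $x$ to $x'$ in $B(x_0,2r)$ such that
\begin{equation}\label{e:paths}
\int_{\sigma_i}a\cdot dx\to u,\qquad\int_{\sigma_i}|a|\,ds\le C_1h_0,\qquad\int_{\sigma_i}G\,ds\le C_1r\bigl(\mathcal MG(x)+\mathcal MG(x')\bigr).
\end{equation}
Write $\mathcal I_sF(x)=\int_{B(x,s)}F(z)|z-x|^{-2}dz$. For $s\le2r$, a dyadic decomposition and \eqref{e:tele} give
\begin{equation}\label{e:riesz}
\mathcal I_sG(x)\lesssim s\,\mathcal MG(x),\qquad\mathcal I_s|a|(x)\lesssim(s/r)^{3/4}h_0,\qquad\mathcal I_s|a-a_{x,s}|(x)\lesssim h(x,s).
\end{equation}
Let $s=2^{-j}r$ with $j\ge0$. Take the rectangle $\mathcal R$ of Lemma \ref{l:field}(c) for $x$ and $s$, where we may assume $c<1/2$. Choose $v$ uniformly with $|v|<cs$. Consider the loop that goes straight from $x$ to a specified corner of $\mathcal R+v$, runs around the rectangle, and returns along the same segment. By Fubini's theorem and polar coordinates, the expected arclength integral of any $F\ge0$ over this loop is $\lesssim\mathcal I_sF(x)$. By Markov's inequality, one choice of $v$ gives this bound for all three functions in \eqref{e:riesz}. Call the resulting loop $L_j$. Its circulation $b_j=\oint_{L_j}a\cdot dx$ satisfies
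\[
|b_j|\asymp h(x,2^{-j}r),
\]
by Lemma \ref{l:field}(c) and the third bound in \eqref{e:riesz}.

In the same way, averaging over $x''\in B$ gives a path $\sigma=[x,x'']\cup[x'',x']$ that satisfies the last two bounds in \eqref{e:paths}. Now $|u-\int_\sigma a\cdot dx|\lesssim|b_0|$ and $|b_j|\asymp|b_{j+1}|\to0$. Successive division with remainder gives uniformly bounded integers $N_j$ with $u-\int_\sigma a\cdot dx=\sum_jN_jb_j$. Let $\sigma_i$ run $N_j$ times around $L_j$ for each $j\le i$ (backwards if $N_j<0$), and then follow $\sigma$. The first two bounds in \eqref{e:riesz} are summable over $j$, which proves \eqref{e:paths}.

We apply the claim to
\[
G(z)=\one_{B(x_0,2r)}(z)\Bigl(\int_{|t|<(C_1+1)h_0}|\nabla_af(z,t)|^2\,dt\Bigr)^{1/2}.
\]
Lift $\sigma_i$ to $\R^4$ by the rule $dt=a\cdot dx$. Along the lift, $df=\nabla_af\cdot dx$, and the last coordinate changes by at most $C_1h_0$. By Minkowski's integral inequality, and letting $i\to\infty$,
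\[
\int_{-h_0}^{h_0}|f(x',t+u)-f(x,t)|^2\,dt\lesssim r^2\bigl(\mathcal MG(x)+\mathcal MG(x')\bigr)^2.
\]
Integrate over $x,x'\in B$ and $|u|\le2h_0$, and use the boundedness of $\mathcal M$ on $L^2$. This gives
\[
\int_U|f-f_U|^2\,dm\lesssim r^2\int_{\R^3}G^2\,dz\le r^2\,\Gamma(f)\bigl(U((x_0,t_0),Cr)\bigr).
\]

\smallskip\noindent\emph{Step 3: critical H\"older curves.}
Let $\gamma(s)=(x(s),t(s))$ be $2/\beta$-H\"older for $d$. Then there is $L\ge1$ such that $\gamma(s')\in U(\gamma(s),r)$ whenever $r=L|s'-s|>0$. Thus $x(\cdot)$ is Lipschitz, and
\begin{equation}\label{e:hor}
|t(s')-t(s)-a_{x(s),r}\cdot(x(s')-x(s))|\le r\,\omega(x(s),r).
\end{equation}
Since $a$ is continuous and $\omega(\cdot,r)\to0$ as $r\downarrow0$, the function $t(\cdot)$ is Lipschitz and $\dot t=a(x)\cdot\dot x$ almost everywhere.

Take $s'=s+\lambda_k$, so that $r=L\lambda_k$. The left side of \eqref{e:hor} equals $|\int_s^{s'}(a(x)-a_{x(s),r})\cdot\dot x|$. Since $\lambda_k\in I_k$, we have $\sum_{j\ne k}o_j(r)\le L\lambda_k^{1/2}$. So by \eqref{e:ok}, both $\omega(x(s),r)$ and the oscillation of $a-a_k$ on $B(x(s),r)$ are at most $C_L\lambda_k^{1/2}$. By \eqref{e:ak}, so is the mean of $|a_k|$ on that ball. Hence there is $C_*$, depending only on $L$, such that
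\begin{equation}\label{e:speed}
\Bigl|\int_Ia_k(x(s))\cdot\dot x(s)\,ds\Bigr|\le C_*\lambda_k^{3/2}\qquad\text{for every interval }I\subset[0,1]\text{ of length }\lambda_k.
\end{equation}

Let $s_0\in(0,1)$ be a Lebesgue point of $\dot x$, and let $v$ be the projection of $\dot x(s_0)$ to $P$. Suppose that $v\ne0$. Given $\eta\in\{1/2,1/3,\dots\}$, choose $e$ in our dense set with
\[
0<|v\cdot e^\perp|\le\eta,\qquad|v\cdot e|\ge|v|/2.
\]
Let $k\to\infty$ along a sequence on which $(e_k,\eta_k)=(e,\eta)$ and $x(s_0)\cdot e^\perp/\lambda_k$ converges modulo $1$ to some $\varphi$. Substitute $s=s_0+\lambda_ku$ in \eqref{e:speed}. On bounded intervals of $u$, we have $\dot x(s_0+\lambda_ku)\to\dot x(s_0)$ in $L^1$, and $(x(s_0+\lambda_ku)-x(s_0))/\lambda_k\to u\,\dot x(s_0)$ uniformly. Therefore
\[
|v\cdot e|\int_{u_0}^{u_0+1}\bigl(\zeta(\varphi+u\,v\cdot e^\perp)+\eta\bigr)^{-1/4}du\le C_*\qquad\text{for every }u_0\in\R.
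\]
Choose $u_0$ with $\varphi+u_0\,v\cdot e^\perp=0$. The integrand is then at least $(2\eta)^{-1/4}$, so $|v|\le2C_*(2\eta)^{1/4}$. Letting $\eta\to0$ contradicts $v\ne0$. Thus the first two coordinates of $\gamma$ are Lipschitz functions with zero derivative almost everywhere, and so they are constant.
\end{proof}

\end{document}
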